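\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cone}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\title[Sharp bounds for strong factorization]{Sharp bounds for toric and toroidal strong factorization in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M25; Secondary 14E05}

\begin{document}

\begin{abstract}
Let two nonsingular toroidal modifications of a nonsingular threefold be given by monomials with exponents at most $D$ in absolute value. We show that they have a common iterated blowup along smooth curves whose exponents are $O(D)$, and that $O(D^6)$ blowups per maximal cone of the base suffice. Both orders are optimal. In particular, every toric birational map of smooth complete threefolds has a strong factorization of polynomial length.
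\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines how complicated a strong factorization has to be in dimension three.

Let $W$ be a nonsingular variety with a simple normal crossings divisor. By a \emph{toroidal modification} $X\to W$ we mean the modification defined by a nonsingular subdivision of the conical complex of $W$. The dual basis of a maximal cone of the subdivision gives local equations for boundary components of $X$, as Laurent monomials in those of $W$. The \emph{degree} $\deg(X/W)$ is the largest absolute value of an exponent in these monomials.

\begin{theorem}[Strong Factorization with Optimal Bounds]\label{main}
There is an absolute constant $C$ with the following property. Suppose that at most three boundary components pass through any point of $W$, as is automatic if $\dim W=3$. Let $X$ and $X'$ be toroidal modifications of $W$ of degree at most $D$. Then there is a diagram $X\leftarrow Z\rightarrow X'$ over $W$, in which both arrows are sequences of blowups along smooth closures of strata of codimension two, such that

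\emph{(0.1.1)} $Z$ and all the intermediate varieties have degree at most $CD$;

\emph{(0.1.2)} there are at most $CsD^6$ blowups, where $s$ is the number of maximal cones in the complex of $W$.
\end{theorem}

Any toroidal modification dominating $X$ and $X'$ has degree at least that of $X$ and of $X'$. So (0.1.1) is optimal up to the constant for \emph{every} pair. The exponent $6$ is optimal already for $W=X'=\mathbb A^3$ (Proposition \ref{sharp}). The case $X'=W$ is the factorization of a toroidal birational morphism. For toric birational maps, where no common base is given, we obtain the following.

\begin{corollary}\label{toric}
Let $\Delta,\Delta'$ be nonsingular fans in $\mathbb Z^3$, pure of dimension three and with the same support. Suppose that the dual bases of their maximal cones have entries at most $D$ in absolute value. Then $X_\Delta\dashrightarrow X_{\Delta'}$ has a strong factorization into $O(D^{18})$ blowups and blowdowns along invariant curves, in which all dual bases have entries $O(D^3)$. If every cone lies in a coordinate orthant, these bounds improve to $O(D^6)$ and $O(D)$.
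\end{corollary}

Toric strong factorization was conjectured in [Oda]. Weak factorization was proved in [Morelli] and [W{\l}odarczyk], and extended to the toroidal case in [Abramovich-Matsuki-Rashid]. The proof of the strong form in [Morelli] and [Abramovich-Matsuki-Rashid] has a gap; see [Matsuki]. Strong factorization along a valuation was established in [Karu], and a global algorithm was proposed in [DaSilva-Karu], with termination left as a conjecture. The version with weighted blowups holds in all dimensions by [Adiprasito-Pak].

The closest work is [Tschinkel-Zhang], which proves Oda's conjecture in dimension three. That theorem is stated without a bound on the factorization. Its proof fixes one lattice vector, the anchor, and descends on the largest coordinate of the anchor in the bases of the maximal cones. The descent can have on the order of $D$ stages, each applied to the output of the previous one, so a loss of even a constant factor per stage would give an exponential bound.

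We use that descent. The choice of centers in Definition \ref{level}, Step 1 of Proposition \ref{growth}, the matching in \S6 and the final reduction to strips are adapted from [Tschinkel-Zhang]. Controlling the coordinates of a fixed vector already appears in [Karu], and star-shaped regions with anchors appear in [Adiprasito-Pak]. Cutting a fan along a hyperplane by smooth subdivisions goes back to [DeConcini-Procesi], and the walk in Lemma \ref{glue} resembles the mesh refinement of [Rivara]. What is new is a refinement theorem with linear bounds (\S3), a system of local anchors for which the descent has a bounded number of stages (\S4), and linear estimates for each stage (\S5 and \S7). We give complete proofs and do not assume any factorization theorem in dimension three.

We do not settle Oda's conjecture in dimension four or more. We also do not know whether $D^3$ in Corollary \ref{toric} can always be replaced by $D$. The constant $C$ given by the proof is very large.

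\section{Basic Ideas}

We refer to [Fulton] and [Kempf-Knudsen-Mumford-SaintDonat] for fans and conical complexes. Fix a finite nonsingular conical complex $\Delta_0$ of dimension at most three. Identify each three-dimensional cone $\rho\in\Delta_0$ with the positive orthant in $\mathbb R^3\supset\mathbb Z^3$. A \emph{form} on $\rho$ is a linear function $\ell$ on this $\mathbb R^3$, integral unless stated otherwise. Its \emph{norm} $|\ell|$ is the largest absolute value of its coefficients.

\begin{definition}
A \emph{triangulation} is a finite nonsingular conical complex, pure of dimension three, embedded in $|\Delta_0|$ so that each cone lies in a cone of $\Delta_0$ and has the induced lattice. Its support need not be all of $|\Delta_0|$. We view cones through their cross sections and call them triangles, sides and vertices. A vertex is identified with its primitive generator.

The dual basis of a triangle $\sigma=\cone{a,b,c}$ is written $x_a,x_b,x_c$, and $x_c$ is called the form of the side $\cone{a,b}$. We put
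\[
\deg\sigma=\max\{|x_a|,|x_b|,|x_c|\},\qquad \deg\Sigma=\max_{\sigma\in\Sigma}\deg\sigma .
\]
To \emph{bisect} $\cone{a,b}$ is to star subdivide at its \emph{midpoint} $a+b$. A \emph{tower} over $\Sigma$ is a triangulation obtained from $\Sigma$ by finitely many bisections.
\end{definition}

The form of a side remains the form of a side after any subdivision, so subdividing never lowers the degree.

\begin{theorem}\label{comb}
There is an absolute constant $C$ such that any two triangulations $\Sigma,\Sigma'$ with the same support and of degree at most $D$ have a common tower of degree at most $CD$.
\end{theorem}

We use the classical facts on Farey subdivisions freely. Two nonsingular two-dimensional cones inside a strictly convex two-dimensional cone are nested or have disjoint interiors. If they are nested, the smaller is reached from the larger by a unique chain of bisections. Likewise, a primitive vector in the interior of a nonsingular two-dimensional cone is reached by a unique chain of bisections, whose midpoints we call its \emph{ancestors}. We also use repeatedly that for vectors $y,y'$ and integers $p\ge q\ge1$,
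\begin{equation}\label{convex}
y+y'=\frac1p\,(py+qy')+\frac{p-q}{p}\,y',
\end{equation}
where the two coefficients are nonnegative and have sum at most $1$.

Here is the plan. In \S2 we show that, when cutting along a line, each triangle may choose the order of its own bisections. In \S3 we use this freedom to cut along \emph{all} lines of norm at most $D$, losing only a constant factor in the degree. In \S4 the vertices of the resulting triangulation become local anchors. Their coordinates in nearby triangles, called weights, are bounded by an absolute constant $M$. In \S5 we describe two operations that respect the weights, and show that each costs a constant factor. In \S6 we make the triangles of weight $M,M-1,\dots,2$ common to the two triangulations. Weight one is treated in \S7, and the geometric statements are deduced in \S8.

\section{Cuts and Rules}

Bisecting $\cone{a,b}$ splits $\cone{a,b,c}$ into the \emph{halves} $\cone{a,a+b,c}$ and $\cone{a+b,b,c}$, with dual bases
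\[
(x_a-x_b,\ x_b,\ x_c)\qquad\text{and}\qquad(x_a,\ x_b-x_a,\ x_c).
\]
Up to sign, the only new form is $x_a-x_b$.

A form \emph{crosses} a cone if it takes both signs on it. If $\ell$ crosses a triangle, then after renaming the vertices and changing the sign of $\ell$ we are in one of two cases:

(I) $\ell=px_a-qx_b$ with $p\ge q\ge 1$, and only $\cone{a,b}$ is crossed;

(II) $\ell=px_a-qx_b-rx_c$ with $p,q,r\ge1$, and $\cone{a,b}$, $\cone{a,c}$ are crossed.

\noindent In case (I), formula \eqref{convex} reads
\begin{equation}\label{caseI}
x_a-x_b=\frac1p\,\ell-\frac{p-q}{p}\,x_b .
\end{equation}
So in any seminorm the new form is no larger than the larger of $\ell$ and $x_b$.

\begin{definition}
A \emph{cut} of a triangulation is a finite union $\Gamma$ of closed segments in the cross section of its support such that

(2.1.1) if $\Gamma$ meets the interior of a triangle $\sigma$, then $\Gamma\cap\sigma=\sigma\cap\{\ell=0\}$ for a form $\ell$;

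(2.1.2) if this form crosses a side of $\sigma$, then $\Gamma$ meets the interior of every triangle containing that side;

(2.1.3) every simple closed curve in $\Gamma$ passes through a vertex.

\noindent The triangles and sides crossed by these forms are said to be crossed by $\Gamma$.
\end{definition}

A cut remains a cut after subdivision. Indeed, a crossed side of the subdivision either runs through the interior of a crossed triangle or lies in a crossed side.

\begin{definition}
A \emph{rule} selects a crossed side in each crossed triangle. To apply it to a triangle, split the triangle by bisecting the selected side, and repeat in each half that is still crossed. Each splitting is a \emph{step}. When a list of cuts is applied in order, a \emph{branch} is a sequence of triangles, each a half of the preceding one produced by a step.
\end{definition}

\begin{lemma}\label{glue}
Given a cut of $\Sigma$ and a rule with no infinite branch, apply the rule to each triangle separately. The resulting triangles form a tower over $\Sigma$.
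\end{lemma}

\begin{proof}
Start at a crossed side. If a triangle containing it selects a different side, move to that side, and repeat. We never leave a side through the triangle by which we arrived. Hence the crossing points trace a path in $\Gamma$ that does not backtrack and avoids the vertices. By (2.1.3) no side is visited twice, so we reach a side selected by all the triangles containing it. Its bisection performs the prescribed step in each of them. Only finitely many steps are prescribed, by K\"onig's lemma, so repeating this carries out all of them.
\end{proof}

\begin{example}\label{wall}
Let $\tau$ be a two-dimensional cone of $\Delta_0$ and $\ell$ an integral linear function crossing $\tau$. Extend $\ell$ to each three-dimensional cone containing $\tau$ by giving it the value $0$ on the third generator. The zero set of these extensions in the support is a cut, which we call a \emph{wall cut}.

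Now let $\ell$ be a form on a three-dimensional cone $\rho\in\Delta_0$. Once the wall cuts for its restrictions to the faces of $\rho$ have been made, $\ell$ crosses no side in $\partial\rho$. Its zero set in the part of the support lying in $\rho$ is then a cut, which we call an \emph{inner cut}.
\end{example}

\section{Fine Triangulations}

Let $h$ be the sum of the three coordinates on $\rho$. For a form $\ell$ with coefficients $c_1,c_2,c_3$, put $\nabla\ell=(c_1-c_3,c_2-c_3)$, and let $\|\cdot\|$ be the Euclidean norm. Then $\|\nabla\ell\|\le2\sqrt2\,|\ell|$. If $\ell$ vanishes at a nonzero point of $\rho$, then also $|\ell|\le\sqrt2\,\|\nabla\ell\|$.

For a triangle $\cone{a,b,c}$, write $\xi_a=\nabla x_a$ and $h_a=h(a)$, and similarly for $b,c$. Since $h=h_ax_a+h_bx_b+h_cx_c$, we have
\begin{equation}\label{grad}
\begin{gathered}
h_a\xi_a+h_b\xi_b+h_c\xi_c=0,\\
\bigl(\det(\xi_b,\xi_c),\det(\xi_c,\xi_a),\det(\xi_a,\xi_b)\bigr)=\pm(h_a,h_b,h_c).
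\end{gathered}
\end{equation}
The \emph{short rule} selects, in case (II), the side for which the new form has the smaller $\|\nabla\cdot\|$. Ties are broken in any fixed way.

\begin{lemma}\label{short}
Consider a branch that follows the short rule, for any number of cuts whose forms have norm at most $T$. If its first triangle has degree at most $T$, then all its triangles have degree at most $160\,T$. In particular, the branch is finite.
\end{lemma}

\begin{proof}
Put $t=2\sqrt2\,T$ and $E=20t$. We show by induction that each side $\cone{y,y'}$, with form $x$, satisfies
\begin{equation}\label{inv}
\|\nabla x\|^2\le\min\{4E^2,\ E^2+h(y)+h(y')\}.
\end{equation}
This gives $|x|\le2\sqrt2\,E=160\,T$. Finiteness follows, as there are only finitely many triangles of bounded degree.

The two halves of a side inherit \eqref{inv}. For the new side, the sum of $h$ over the endpoints is $S=h_a+h_b+h_c$. So case (I) follows from \eqref{caseI}.

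In case (II), formula \eqref{grad} gives
\[
h_a+h_b\le qh_a+ph_b=|\det(\nabla\ell,\xi_c)|\le2tE,
\]
and likewise $h_a+h_c\le 2tE$. Thus $S\le4tE=80t^2$, and $E^2+S\le4E^2$. It therefore suffices to derive a contradiction from
\begin{equation}\label{bad}
\|\xi_a-\xi_b\|^2>E^2+S\qquad\text{and}\qquad\|\xi_a-\xi_c\|^2>E^2+S .
\end{equation}

Both differences are then longer than each of $\xi_a,\xi_b,\xi_c$. So $\xi_a$ makes an angle greater than $60^\circ$ with both $\xi_b$ and $\xi_c$. Add $\min(q/h_b,r/h_c)$ times the first relation of \eqref{grad} to $\nabla\ell$. Up to exchanging $b$ and $c$, we get $\nabla\ell=p'\xi_a-q'\xi_b$ with $p'\ge1$ and $q'\ge0$. Hence $\|\xi_a\|\sin60^\circ\le t$, and so $\|\xi_a\|<2t$. By \eqref{bad}, both $\|\xi_b\|$ and $\|\xi_c\|$ exceed $18t$.

With $u=\xi_a/\|\xi_a\|$ we have $q\,\xi_b\cdot u+r\,\xi_c\cdot u=p\|\xi_a\|-\nabla\ell\cdot u\ge-t$. So one of $\xi_b,\xi_c$ makes an angle between $60^\circ$ and $120^\circ$ with $\xi_a$. By \eqref{grad},
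\[
h_b^2+h_c^2\ge\tfrac34(18t)^2\|\xi_a\|^2=243\,t^2\|\xi_a\|^2 .
\]
On the other hand, \eqref{inv} and \eqref{bad} give
\[
\|\xi_a\|^2-2\xi_a\cdot\xi_b>h_b,\qquad\|\xi_a\|^2-2\xi_a\cdot\xi_c>h_c .
\]
Multiply these by $h_b$ and $h_c$, add, and use \eqref{grad}. We obtain
\[
h_b^2+h_c^2<(h_b+h_c+2h_a)\|\xi_a\|^2\le2S\|\xi_a\|^2\le160\,t^2\|\xi_a\|^2,
\]
a contradiction.
\end{proof}

Call a triangle \emph{$T$-fine} if no form of norm at most $T$ crosses it. A triangulation is $T$-fine if all its triangles are.

\begin{proposition}\label{fine}
If $T\ge\deg\Sigma$, there is a $T$-fine tower over $\Sigma$ of degree at most $160\,T$.
\end{proposition}

\begin{proof}
Make all the wall cuts of norm at most $T$ and then all the inner cuts of norm at most $T$, using the short rule. Apply Lemmas \ref{glue} and \ref{short}.
\end{proof}

\begin{lemma}\label{margin}
Let $\cone{a,b,c}$ be $T$-fine and of degree at most $G$, where $G\ge T$. If a real form $\ell$ satisfies $\ell(a)\ge\lambda$ and $\ell(b)\le-\lambda$ with $\lambda>0$, then $\lambda\le8G|\ell|/T^2$.
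\end{lemma}

\begin{proof}
Put $\ell'=\ell-\frac{\ell(a+b)}{h(a+b)}h$. Then $|\ell'|\le2|\ell|$, and
\[
\lambda':=\ell'(a)=-\ell'(b)=\frac{h_b\ell(a)-h_a\ell(b)}{h_a+h_b}\ge\lambda .
\]
So $\ell'/\lambda'=x_a-x_b+\delta x_c$ for a real number $\delta$. Let $Q=2G/T$. By Dirichlet's theorem there are integers $i,j$ with $1\le j\le Q$ and $|j\delta-i|\le1/Q$. The integral form $j(x_a-x_b)+ix_c$ crosses the triangle, so its norm exceeds $T$. But its norm is at most $2Q|\ell|/\lambda+T/2$. The assertion follows.
\end{proof}

\section{Sectors and Weights}

Let $\Sigma,\Sigma'$ and $D$ be as in Theorem \ref{comb}. Fix a $D$-fine triangulation $\Theta$ of their support with $\deg\Theta\le160D$, by Proposition \ref{fine}.

\begin{definition}
For a triangle of $\Theta$ with ordered vertices $v,v',v''$, the cone
\[
\cone{v,\ v+v',\ v+v'+v''}
\]
is a \emph{sector}. Its \emph{anchor} is $v$, and its \emph{rim} is the side opposite to $v$. The union of the sectors with anchor $v$ is the \emph{tile} of $v$.
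\end{definition}

The sectors form the barycentric subdivision of $\Theta$, which has degree at most $320D$. The above rim lies in exactly two sectors, with anchors $v$ and $v'$. Its form is $\beta=x_v-x_{v'}$, and $\beta(v)=1$. Any other side of a sector lies only in sectors with the same anchor.

Replace $\Sigma$ and $\Sigma'$ by $320D$-fine towers of degree at most $160\cdot320D$. From now on, every triangle is $D$-fine and lies in a unique sector. We write $v$ for the anchor of that sector.

\begin{definition}
The \emph{weight} of a form $\ell$ is $|\ell(v)|$. The weight of a side is that of its form, and the weight of a triangle is the largest weight of its sides. A form or side of weight zero is \emph{vertical}. For a triangle $\cone{a,b,c}$ we put $w_a=x_a(v)$, and similarly for $b,c$, so that
\[
v=w_aa+w_bb+w_cc .
\]
The \emph{shadow} of a cone in the sector is its projection from $v$ to the rim. We identify the lattice of the rim with $\mathbb Z^3/\mathbb Zv$.
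\end{definition}

The integers $w_a,w_b,w_c$ have no common factor. If $v$ is a vertex of the triangle, they are $1,0,0$. Otherwise neither $v$ nor $-v$ lies in the triangle, so both signs occur among them and at most one side is vertical.

\begin{lemma}\label{M}
There is an absolute integer constant $M\ge2$ such that all triangles of $\Sigma$ and $\Sigma'$ have weight at most $M$.
\end{lemma}

\begin{proof}
Let $x$ be the form of a non-vertical side, with its sign chosen so that $w=x(v)>0$. It vanishes at a nonzero point $\alpha v+\alpha'v'+\alpha''v''$ with $\alpha\ge\alpha'\ge\alpha''\ge0$. Hence $x(v')$ or $x(v'')$ is at most $-w/2$. Lemma \ref{margin}, applied in $\Theta$, gives $w/2\le1280\,|x|/D$.
\end{proof}

All later operations will keep the weights at most $M$. Let $v\wedge y$ be the form $\det(v,y,\cdot)$, and put $\eta(y)=|v\wedge y|$. This is a seminorm in $y$. In a triangle $\sigma=\cone{a,b,c}$ of weight at most $M$,
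\begin{equation}\label{eta}
v\wedge c=\pm(w_ax_b-w_bx_a),\qquad\text{so}\qquad\eta(c)\le2M\deg\sigma .
\end{equation}
For any form $\ell$, Cramer's rule gives
\begin{equation}\label{cramer}
\ell(a)\,v\wedge b-\ell(b)\,v\wedge a=\pm\bigl(\ell(v)\,x_c-w_c\,\ell\bigr).
\end{equation}
If $\ell$ crosses $\cone{a,b}$, this bounds $\eta$ at the point $|\ell(b)|a+|\ell(a)|b$. Then \eqref{convex} gives
\begin{equation}\label{mid}
\eta(a+b)\le\max\bigl\{\eta(a),\ \eta(b),\ |\ell(v)|\,|x_c|+M|\ell|\bigr\}.
\end{equation}

\section{Radial Rounds and Level Rounds}

\begin{definition}\label{radial}
Let $k$ be a primitive point in the interior of a rim, with adjacent anchors $v,v'$. The segments from $k$ to $v$ and to $v'$ form the \emph{radial cut} at $k$. Its forms are $v\wedge k$ and $v'\wedge k$. The \emph{radial round of order $H$} consists of all radial cuts for which at least one of the two forms has norm at most $H$.

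The rule selects a side whose shadow is the whole shadow of the triangle. If $v$ is a vertex, this is the opposite side. Otherwise it is a side $\cone{a,b}$ with $w_aw_b\ge0$. There are two such sides exactly when the third side is vertical, and then we select the one of larger weight. If their weights are equal, they are both $1$, and we speak of a \emph{tie}. Except in Step 3 of \S7, in a tie we select the side whose form is positive at $v$.
\end{definition}

If $H=O(D)$, then both forms of every cut in the round have norm $O(D)$. To see this, write $k=\lambda(v+v')+\nu v''$ with $0<\nu<\lambda$. Up to sign the two forms are $\nu x_{v'}-\lambda x_{v''}$ and $\nu x_v-\lambda x_{v''}$, which differ by $\nu\beta$. Lemma \ref{margin}, applied in $\Theta$ to the one of norm at most $H$, gives $\nu=O(1)$.

\begin{definition}\label{level}
Let $2\le m\le M$, and suppose that the radial round of order $H+320mD$ has been made. The \emph{round of level $m$ and order $H$} consists of the following cuts, for each anchor $v$. Take first the wall cuts with $v\in\tau$, and then the inner cuts, defined by all $\ell$ with $\ell(v)=m$ and $|\ell|\le H$. Intersect each of them with the tile of $v$.

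The rule, which needs to be specified only in case (II), is as follows. If $v$ is a vertex, use the short rule. Otherwise let $\mu$ be the maximum of $m$ and the weight of the triangle, and call a side $\cone{a,b}$ \emph{admissible} if $|w_a-w_b|<\mu$.

(5.2.1) If a vertical side is crossed and admissible, select it.

(5.2.2) If there is an uncrossed vertical side, select between the other two as in Definition \ref{radial}.

(5.2.3) In the remaining cases select an admissible crossed side, in a way that depends only on the triangle and on $\ell$.
\end{definition}

We check that this makes sense. If such an $\ell$ crosses a rim at $k$, then $\ell-m\beta$ is a nonzero integer multiple of $v\wedge k$, so the preceding radial round has made $k$ a vertex. Thus no side in a rim is crossed, and all triangles containing a crossed side lie in the tile. A crossed side lying in a two-dimensional cone $\tau\in\Delta_0$ lies in a side of a sector through $v$, so $v\in\tau$. Hence the listed sets are cuts, as in Example \ref{wall}.

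In (5.2.2) the new form has the smaller of two coprime weights, so the selected side is admissible. For (5.2.3), suppose that $|w_a-w_b|\ge\mu$ and $|w_a-w_c|\ge\mu$. If $w_a=0$, then $\mu$ divides all three of $w_a,w_b,w_c$, which is impossible. Otherwise $w_aw_b\le0$ and $w_aw_c\le0$, and
\[
\mu\ge|\ell(v)|\ge|w_a|+|w_b|+|w_c| .
\]
This forces $w_b=w_c=0$ and $|w_a|=\mu$, which is again impossible.

\begin{lemma}\label{weights}
\emph{(5.3.1)} Both kinds of rounds keep all weights at most $M$.

\emph{(5.3.2)} Let $m\ge2$. Suppose that a triangle has weight at most $m$, and that its sides of weight $m$ have forms of norm at most $H$. Then the same holds for its halves in a radial round, and in a round of level $m$ and order $H$.
\end{lemma}

\begin{proof}
If $v$ is a vertex, the new form has weight at most $1$. In any other radial step its weight is $1$, or is smaller than the weight of the triangle. In a level step of case (II) its weight is less than $\mu$. In a level step of case (I) its weight is at most $\mu$, by \eqref{caseI}. If it equals $\mu=m$, then $q=1$, and either $p=1$ or $x_b$ has weight $m$. So \eqref{caseI} shows that the new form has norm at most $H$.
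\end{proof}

A round may contain a number of cuts that grows with $D$. The next proposition says that it nevertheless costs only a constant factor.

\begin{proposition}\label{growth}
For every $K\ge1$ there is a constant $K'$, depending only on $K$, with the following property. Apply a level round, or a radial round with arbitrary choices in ties, to a triangle of weight at most $M$ and degree at most $KD$. If the forms of the round have norm at most $KD$, then every branch is finite and all its triangles have degree at most $K'D$.
\end{proposition}

\begin{proof}
Implied constants depend only on $K$. As long as $v$ is a vertex, the branch follows the short rule, since a radial step is then in case (I). By Lemma \ref{short} this part is finite and has degree $O(D)$, as does the next triangle. So we may assume that $v$ is not a vertex.

\step{Step 1. A single cut.}
Define the length of a crossed side $\cone{a,b}$ to be $|\ell(a)|+|\ell(b)|$. We claim that the number of steps made for $\ell$ along a branch is at most $4M+1$ times the largest initial length.

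Every crossed side created by a step is shorter than some crossed side of the triangle just split. Indeed, if $\ell(a+b)\ne0$, it has the sign of one of $\ell(a),\ell(b)$ and is smaller than that one in absolute value.

A non-vertical side $\cone{a,b}$ survives at most $4M$ steps, because each such step subtracts $w_c\ne0$ from $w_a$ or from $w_b$. A vertical side $\cone{a,b}$ can be crossed only in a level round. Then $w_aw_b<0$, so
\[
m=|\ell(a)w_a|+|\ell(b)w_b| .
\]
The side is bisected at once unless it is not admissible, and in that case $|\ell(a)|=|\ell(b)|=1$. So a largest length greater than $2$ drops within $4M+1$ steps. When the largest length is $2$, at most two steps remain. This proves the claim, and shows that branches are finite.

\step{Step 2. Two kinds of long runs.}
Start from a triangle of degree at most $G$, where $G\ge KD$. We show that the degree stays $O(G)$ along each of the following.

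(a) \emph{A pivot run:} each step bisects a side through a fixed vertex $a$ and keeps the half containing $a$.

The forms $x_b,x_c$ of the sides through $a$ do not change. By \eqref{eta} and \eqref{mid}, all vertices have $\eta\le2MG$. One of $w_b,w_c$ is nonzero, say $w_b$. Then $w_bx_a=w_ax_b\pm v\wedge c$ gives $|x_a|\le3MG$.

(b) \emph{A hinge run:} a fixed vertical side $\cone{a,b}$ remains a side throughout.

Here $x_c,w_a,w_b$ do not change, and $w_aw_b<0$. After $i$ bisections of $\cone{a,c}$ and $j$ bisections of $\cone{b,c}$, the third vertex has increased by $ia+jb$. The forms $x_a$ and $x_b$ have decreased by $ix_c$ and $jx_c$, and $v\wedge c$ has changed by $\pm(i|w_b|+j|w_a|)x_c$. So it suffices to show that $\eta(c)=O(G)$. For a radial round this follows from \eqref{mid}, since $\ell(v)=0$.

For a level round, consider first the cuts that do not cross $\cone{a,b}$. Throughout the run, (5.2.2) selects the side through the same endpoint, say $\cone{a,c}$. So $\cone{b,c}$ is bisected only in case (I), and \eqref{caseI} shows that $|x_b|\le G$ at all times. Hence $j|x_c|\le2G$, and these steps raise $\eta(c)$ by at most $j\eta(b)\le2MG$ in total. By \eqref{mid}, a bisection of $\cone{a,c}$, whose form is $x_b$, either does not raise $\eta(c)$ or leaves it at most $2MG$. Thus $\eta(c)\le4MG$.

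A cut that crosses $\cone{a,b}$ is the last one of the run. It contributes to the run only if $\ell(a)=-\ell(b)=\pm1$, by Step 1. The vertex $c$ then moves along one fixed side until $\ell(c)=0$. This is a pivot run, to which (a) applies.

\step{Step 3. Near a short vertical line.}
Let $\sigma_0\supset\sigma_1\supset\cdots$ be a branch. Suppose that some $\sigma_n$ has a vertex $a$ with $\eta(a)\le D$, and take the last such $n$. Let $P$ be the line $v\wedge a=0$. By $D$-fineness it crosses no triangle. So for $i\le n$ the intersections $\sigma_i\cap P$ are faces containing $a$. They are sides for some initial range of $i$, possibly empty, and equal the vertex $a$ afterwards.

In the first range, a step either belongs to a hinge run or bisects the vertical side. The two nonzero coordinates of $v$ have opposite signs. So a step of the second kind increases the sum of their absolute values, and occurs at most $2M$ times.

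In the second range, write $\sigma_i=\cone{a,b,c}$. Since $b$ and $c$ lie strictly on the same side of $P$, we have $w_bw_c<0$. A step either belongs to a pivot run or bisects $\cone{b,c}$. A step of the second kind increases $|w_b|+|w_c|$, and occurs at most $2M$ times.

Thus the branch up to $\sigma_{n+1}$ consists of $O(1)$ runs and $O(1)$ single steps. A single step at most doubles the degree. By Step 2, this part has degree $O(D)$.

\step{Step 4. The rest of the branch.}
It remains to treat a branch starting at a triangle $\sigma$ of degree $O(D)$ whose vertices all have $\eta>D$. Let a form $\ell$ of the round cross a side $\cone{a,b}$ of $\sigma$. By Lemma \ref{margin}, one of $|\ell(a)|,|\ell(b)|$ is $O(1)$. By \eqref{eta} and \eqref{cramer}, so is the other.

Hence every form of the round that crosses $\sigma$ has values $O(1)$ at all three vertices, and there are only $O(1)$ such forms. Their largest values at most double at each step. Applying Step 1 to these forms in turn, we see that only $O(1)$ steps remain. So the degree stays $O(D)$.
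\end{proof}

By Lemma \ref{glue}, each round produces a tower.

\section{Descent on the Weights}

Call a triangle \emph{common} if it belongs to both triangulations. We say that $\Sigma,\Sigma'$ are \emph{$m$-matched} if every triangle of weight greater than $m$ in either of them is common. By Lemma \ref{M}, our triangulations are $M$-matched. We always apply the same ordered list of cuts to both, so common triangles are subdivided into common triangles.

\begin{proposition}\label{descent}
Let $2\le m\le M$. Suppose that $\Sigma,\Sigma'$ are $m$-matched, with weights at most $M$ and degree at most $H=KD$. Then they have $(m-1)$-matched towers with weights at most $M$ and degree at most $K'D$, where $K'$ depends only on $K$.
\end{proposition}

\begin{proof}
Apply three rounds:

(i) the radial round of order $H+320mD$;

(ii) the round of level $m$ and order $H$;

(iii) the radial round of order $4MG$, where $G$ is the larger of the two degrees after (ii).

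\noindent The bounds follow from Lemma \ref{weights} and Proposition \ref{growth}. By \eqref{eta}, round (iii) contains a cut through the midpoint of every non-vertical side present at its start.

Let $U$ be the union of the initial non-common triangles; it is the same set for $\Sigma$ and $\Sigma'$. By (5.3.2), at all times the triangles in $U$ have weight at most $m$, and their sides of weight $m$ have forms of norm at most $H$. After (ii), such a form crosses no triangle of either triangulation in the sector concerned.

Let $\sigma\subset U$ be a final triangle, say over $\Sigma$, with a side $f$ of weight $m$. We must show that $\sigma$ is common. The line $L$ of $f$ meets the interior of the sector, as $m\ge2$. At the start of (iii), its intersection with the sector is therefore a union of sides in each triangulation.

Take a general point of $f$. In each triangulation follow, through round (iii), the branch of triangles adjacent to this point on the same side of $L$ as $\sigma$. These triangles lie in $U$. The sides on $L$ of the two initial triangles overlap, so they are nested; let $e=\cone{a,b}$ be the smaller. Each of the two final sides on $L$ overlaps $e$ and is not crossed by the cut through $a+b$, so it is strictly contained in $e$. By uniqueness of chains of bisections, each branch contains a triangle in which $e$ is the selected side. Call these triangles $\cone{a,b,c}$ and $\cone{a,b,c'}$.

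We have $c'=c+ia+jb$ with integers $i,j$. Hence $x'_a=x_a-ix_c$ and $w'_a=w_a-iw_c$, where $|w_c|=m$. By the radial rule, both $w_a$ and $w'_a$ lie in the closed interval between $0$ and $-w_c$. If $i\ne0$, then after exchanging the two triangles we have $i=1$ and $|w'_a|=m$. But $x'_a$ then takes the values $1$ at $a$ and $-1$ at $c$. So the form of a side of weight $m$ crosses $\cone{a,b,c}$, a contradiction. Thus $i=0$, and likewise $j=0$.

The two triangles are therefore equal. In a radial round, a triangle is split exactly when some cut of the round crosses it, and the selected side does not depend on the cut. So this triangle has the same final subdivision in both triangulations. It contains $\sigma$, and hence $\sigma$ is common.
\end{proof}

\section{The Strong Factorization Theorem}

\begin{proposition}\label{one}
Suppose that $\Sigma,\Sigma'$ are $1$-matched, with weights at most $M$ and degree at most $G=KD$, where $K\ge320$. Then they have a common tower of degree at most $K'D$, where $K'$ depends only on $K$.
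\end{proposition}

\begin{proof}
The endpoints of a rim have $\eta\le320D$ for both adjacent anchors. By \eqref{convex}, the set of cut points of a radial round of order at least $320D$ therefore contains the ancestors of each of its points. We order the cuts so that ancestors come first. At any moment, the cut points used so far in this proof divide the rims into nonsingular \emph{intervals}, and the next new cut point is the midpoint of an interval.

\step{Step 1. Reduction to strips.}
Apply the radial round of order $2MG$. In a triangle of weight $1$, the endpoints of a non-vertical side project to a basis of the lattice of the rim. By \eqref{eta}, its initial vertices other than $v$ project to cut points of the round or to endpoints of the rim. This persists under the round, because a new vertex projects to an ancestor of a cut point.

At the end, the shadow of each triangle descended from one of weight $1$ is therefore a single interval. Such a triangle either has $v$ as a vertex or has the shape
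\begin{equation}\label{strip}
\cone{a,\ a+v,\ c}.
\end{equation}
This applies to all non-common triangles and to all triangles at the anchors. Let $G_1\ge G$ bound the two degrees now; we may take $G_1=O(D)$.

\step{Step 2. Matching at the anchors.}
Over an interval, the triangles at $v$ in $\Sigma$ and $\Sigma'$ are $\cone{v,a,b}$ and $\cone{v,a+d_av,b+d_bv}$, for integers $d_a,d_b$. The forms of their sides opposite to $v$ are
\[
x_v\qquad\text{and}\qquad x'_v=x_v-d_ax_a-d_bx_b .
\]
Radial steps do not change these forms, so they have norm at most $G$. Their difference is vertical and has norm at most $2G$, so it does not cross the interval. Thus $d_ad_b\ge0$.

For each side $\cone{v,a}$ of $\Sigma$, put $n_a=\max(d_a,0)$. Bisect the side at $v$ in this direction at the times $1/n_a,2/n_a,\dots,1$, doing nothing if $n_a=0$. Bisections with equal times are made in any order. At time $t$, the form opposite to $v$ in the above triangle is $x_v-ix_a-jx_b$, where $|i-tn_a|\le1$ and $|j-tn_b|\le1$. Since $(n_a,n_b)$ is $(0,0)$ or $(d_a,d_b)$, this form is within $2G_1$ of the segment $[x_v,x'_v]$. So the degree stays at most $G_2=3G_1$.

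Do the same in $\Sigma'$, with $-d_a$ in place of $d_a$. No triangle that was common is touched. Now all triangles at the anchors are common, and every non-common triangle has the shape \eqref{strip} with an interval as its shadow.

\step{Step 3. Matching the strips.}
Let $\sigma=\cone{a,b,c}$, with $b=a+v$, be non-common. Consider the triangle of the other triangulation that overlaps $\sigma$ near a general point of $\cone{a,b}$. It is also non-common, so it has the shape \eqref{strip} and the same shadow. Hence it is $\cone{a,b,c+dv}$ for some $d\ne0$. We call it the \emph{partner} of $\sigma$. Its non-vertical forms are
\begin{equation}\label{partner}
x_a+dx_c\qquad\text{and}\qquad x_b-dx_c .
\end{equation}

Apply the radial round of order $4G_2$, one cut at a time in both triangulations. Triangles that are common at the start of a cut follow the usual convention. In a crossed non-common triangle $\sigma$ there is a tie, and we select $\cone{b,c}$ if $d>0$ and $\cone{a,c}$ if $d<0$.

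The cut passes through the midpoints of both sides, so it divides $\sigma$ into three triangles of the shape \eqref{strip}, with intervals as shadows. The only new non-vertical form is $x_b-x_c$ if $d>0$, and $x_a-x_c$ if $d<0$. By \eqref{partner}, it lies on the segment between a non-vertical form of $\sigma$ and one of its partner. Consequently, \emph{the non-vertical forms of non-common triangles have norm at most $G_2$ after every cut}. By Proposition \ref{growth}, both degrees stay $O(D)$.

Suppose that a non-common triangle remains at the end. Let its shadow be $\cone{k,k'}$, with its vertical side over $k$. Then $x_c=\pm v\wedge k$, and \eqref{partner} gives $\eta(k)\le2G_2$.

Among such triangles in this sector with this shadow, choose $\sigma=\cone{a,a+v,c}$ with its vertical side as far from $v$ as possible. Exchanging $\sigma$ with its partner, we may assume $d>0$. The side $\cone{a,c+dv}$ of the partner passes through the interior of $\sigma$. So there is a second triangle on that side, and it is non-common. Its third vertex is $a-v$ or $c+(d-1)v$, and the first is excluded by our choice. Its vertical side thus lies over $k'$, which gives $\eta(k')\le2G_2$.

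It follows that $\eta(k+k')\le4G_2$. So $k+k'$ is a cut point in the interior of the interval $\cone{k,k'}$, a contradiction. The two triangulations are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comb}]
After the preparation of \S4, the triangulations are $M$-matched and have degree at most $160\cdot320D$. Apply Proposition \ref{descent} for $m=M,\dots,2$, and then Proposition \ref{one}. Since $M$ is absolute, so is the final constant.
\end{proof}

\section{The Toroidal and Toric Cases}

By [Kempf-Knudsen-Mumford-SaintDonat, Ch.~II], a finite rational subdivision of the conical complex of a toroidal embedding defines a proper birational toroidal morphism. Its source is nonsingular when the subdivision is. In a nonsingular complex, bisecting a two-dimensional cone corresponds to blowing up the closure of the associated stratum, which is smooth of codimension two.

\begin{proof}[Proof of Theorem \ref{main}]
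Let $\Delta_0$ be the complex of $W$. Apply Theorem \ref{comb} on the union of its three-dimensional cones.

A maximal cone of dimension two meets the other maximal cones only along rays, so it can be treated separately. On it, the cones of the two subdivisions are nested or have disjoint interiors. The minimal ones form a common subdivision of degree at most $D$, reached from both by bisections. This proves (0.1.1).

Inverting the dual bases shows that every ray of the final subdivision has a generator with coordinates at most $2(CD)^2$. There are $O(D^6)$ such rays in each maximal cone of $\Delta_0$, and every bisection adds one ray. After enlarging $C$, this proves (0.1.2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{toric}]
If all cones lie in orthants, apply Theorem \ref{comb} with $\Delta_0$ the fan of $(\mathbb P^1)^3$, and count rays as above.

In general, the generators of $\Delta$ have entries at most $2D^2$ in absolute value. So the three coordinate forms have norm at most $2D^2$ relative to each cone of $\Delta$. Apply Proposition \ref{fine} with $\Delta_0=\Sigma=\Delta$ and $T=2D^2$. We get a tower whose cones lie in orthants, and whose dual bases have entries at most $3\cdot160\cdot2D^2\cdot D$ in the standard coordinates. Do the same for $\Delta'$, and apply the first case.
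\end{proof}

Finally, the number of blowups cannot be improved.

\begin{proposition}\label{sharp}
There is a constant $c>0$ such that, for all large $D$, the orthant has a nonsingular subdivision of degree at most $D$ with at least $cD^6$ rays. Every equivariant factorization of the corresponding morphism to $\mathbb A^3$ has at least $cD^6-3$ steps.
\end{proposition}

\begin{proof}
Let $T=D/160$, and take a $T$-fine subdivision of degree at most $D$ by Proposition \ref{fine}. Work in the Euclidean triangle $h=1$. Let a side $\cone{a,b}$ have length $L$ there, with $h(a)\le h(b)$. The signed distance from its perpendicular bisector extends to a real form of norm at most $2$. Its values at $a$ and $b$ are $h(a)L/2$ and $-h(b)L/2$. So Lemma \ref{margin} gives $L\le c_1/(Th(a))$, with $c_1$ absolute.

Each triangle thus lies in the disc of radius $c_1/(Th(a))$ about a vertex $a$ of it with smallest $h$. There are at most $3n^2$ lattice points in the orthant with $h=n$. So the discs with $h(a)\le\varepsilon T^2$ have total area at most $3\pi c_1^2\varepsilon$, which is less than half the area of the cross section for a small absolute $\varepsilon$. Each remaining disc has area $O(T^{-6})$, so the number of vertices is at least a constant times $T^6$. A blowup or blowdown along an orbit closure changes the number of rays by at most one.
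\end{proof}

\section*{References}
\begingroup
\small\parindent0pt\parskip3pt

[Abramovich-Matsuki-Rashid] D. Abramovich, K. Matsuki and S. Rashid, \emph{A note on the factorization theorem of toric birational maps after Morelli and its toroidal extension}, Tohoku Math. J. \textbf{51} (1999), 489--537.

[Adiprasito-Pak] K. Adiprasito and I. Pak, \emph{All triangulations have a common stellar subdivision}, Invent. Math., to appear; arXiv:2404.05930.

[DaSilva-Karu] S. Da Silva and K. Karu, \emph{On Oda's strong factorization conjecture}, Tohoku Math. J. \textbf{63} (2011), 163--182.

[DeConcini-Procesi] C. De Concini and C. Procesi, \emph{Complete symmetric varieties II}, Adv. Stud. Pure Math. \textbf{6} (1985), 481--513.

[Fulton] W. Fulton, \emph{Introduction to Toric Varieties}, Ann. of Math. Stud. \textbf{131}, Princeton University Press, 1993.

[Karu] K. Karu, \emph{Local strong factorization of toric birational maps}, J. Algebraic Geom. \textbf{14} (2005), 165--175.

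[Kempf-Knudsen-Mumford-SaintDonat] G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, \emph{Toroidal Embeddings I}, Lecture Notes in Math. \textbf{339}, Springer, 1973.

[Matsuki] K. Matsuki, \emph{Correction: ``A note on the factorization theorem of toric birational maps after Morelli and its toroidal extension''}, Tohoku Math. J. \textbf{52} (2000), 629--631.

[Morelli] R. Morelli, \emph{The birational geometry of toric varieties}, J. Algebraic Geom. \textbf{5} (1996), 751--782.

[Oda] T. Oda, \emph{Torus Embeddings and Applications}, based on joint work with K. Miyake, Tata Institute of Fundamental Research, 1978.

[Rivara] M.-C. Rivara, \emph{Algorithms for refining triangular grids suitable for adaptive and multigrid techniques}, Internat. J. Numer. Methods Engrg. \textbf{20} (1984), 745--756.

[Tschinkel-Zhang] Y. Tschinkel and Z. Zhang, \emph{Oda's conjecture in dimension 3}, preprint (2026), arXiv:2612.15257.

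[W{\l}odarczyk] J. W{\l}odarczyk, \emph{Decomposition of birational toric maps in blow-ups and blow-downs}, Trans. Amer. Math. Soc. \textbf{349} (1997), 373--411.
\par\endgroup

\end{document}
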